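\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\Sigma^n_+}
\newcommand{\On}{\Omega^n}
\newcommand{\Oc}{\Omega^n_{\square}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Top}{\text{-}\mathsf{Top}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Discs in a grid and the equivariant\\ recognition principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A direct proof is given of the equivariant recognition principle of
Salvatore and Wahl, which identifies grouplike $\D_n\rtimes G$-algebras
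with $n$-fold loop spaces on $G$-spaces. The nonequivariant principle is
not assumed. The approximation, group completion and additivity theorems
are not used. Their place is taken by an explicit evaluation map and a
straight line homotopy.
\end{abstract}

\section{Introduction}

Boardman and Vogt \cite{BV} and May \cite{May} discovered that an action of
the little discs operad $\D_n$ is enough to deloop a connected space $n$
times. Salvatore and Wahl \cite[Theorem 3.1]{SW} allowed the discs to
rotate. For a continuous homomorphism $G\to O(n)$, they showed that
grouplike algebras over the semidirect product $\D_n\rtimes G$ and
$(n-1)$-connected pointed $G$-spaces have equivalent homotopy categories.
The case $G=SO(n)$ is that of the framed discs operad.

The purpose of this note is to prove their theorem (theorem \ref{main})
from three general facts about realisations and open covers, which are
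stated in section \ref{real}.

On what do the earlier proofs depend? The argument of \cite{SW} quotes the
theorem for trivial $G$ and checks that the maps in it are equivariant. The
quoted theorem rests on May's approximation theorem, on its group
completion form due to Segal and Cohen \cite{Seg73,CLM}, and on the
commutation of $\On$ with realisation \cite[\S12]{May}. The recent accounts
\cite{KMZ,Juran} also pass through an approximation theorem. Lurie's proof
\cite[\S5.2.6]{Lurie} uses instead an $\infty$-categorical form of Dunn's
additivity theorem \cite{Dunn88}. We need none of these results. The
simplification therefore concerns the whole argument, including the part
that \cite{SW} takes from the literature.

What takes their place? A bar construction gives a pointed $G$-space $BX$
and equivariant algebra maps $X\xleftarrow{\simeq}QX\xrightarrow{\eta}\On BX$.
Everything reduces to showing that $\eta$ is a weak equivalence, a question
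in which $G$ plays no part. Discs placed in the cells of a rectangular grid
form an $n$-simplicial space, which can be delooped one direction at a
time. A point of its realisation puts weights on the walls of the grid, and
we evaluate the discs at the barycentre of the walls. This evaluation
carries the canonical map into the loop space to $\eta$. It is a weak
equivalence because two distinct points can be separated by a wall, and all
the weight in that direction can be moved linearly onto this wall
(lemma \ref{key}).

Which ingredients were known? Section \ref{framed} is May's bar
construction \cite{May} with the $G$-actions of \cite{SW}. We use its
unpointed form, as in \cite[\S5.3]{Lawson}, and a single unit map, as in
\cite{KMZ}. Lemma \ref{segal} and its proof are Segal's \cite{Seg74}; for
the iteration see \cite{BFSV,Petric}. The operadic and simplicial
deloopings were compared by Thomason and Fiedorowicz for $n=1$
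\cite{Thomason,Fied} and by Dunn in general \cite{Dunn96}.

The closest earlier work is that of Galatius, Kupers and Randal-Williams
\cite[\S13]{GKRW}; see also \cite{BM}. They define an iterated bar
construction by grids, identify it by reduction to free algebras, and
discuss group completion. We follow that strategy. The computation for free
algebras goes back to Segal \cite{Seg73}, and in the language of grids it
has been carried out by zigzags of configuration spaces and microfibration
arguments (see for instance \cite[Proposition 5.10]{KKM}). Our contribution
is to make this computation and the identification of $\eta$ with a single
map, and to prove that this map is an equivalence by lemma \ref{key}. The
formula for the map is modelled on the classical one from the classifying
space of the Moore loops on a space to that space \cite{May75}.

\section{Framed algebras and their bar construction}\label{framed}

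Spaces are compactly generated and weak Hausdorff. Fix $n\ge1$, a
topological group $G$ and a continuous homomorphism $\phi:G\to O(n)$,
through which $G$ acts on $\R^n$. As in \cite{SW}, a map of $G$-spaces or
of algebras is a \emph{weak equivalence} if its underlying map is a weak
homotopy equivalence.

A \emph{disc} is a map $D^n\to\R^n$ of the form $v\mapsto x+rv$ with $r>0$.
We identify it with its closed image. The space $\D_n(k)$ consists of the
$k$-tuples of disjoint discs in $D^n$, and $G$ acts on it by moving the
centres. The operad $\D_n\rtimes G$ has spaces $\D_n(k)\times G^k$ and
composition
\[(c,\underline g)\circ\big((b_1,\underline h^1),\dots,(b_k,\underline h^k)\big)
=\big(c\circ(g_1b_1,\dots,g_kb_k),\ g_1\underline h^1,\dots,g_k\underline h^k\big).\]
An action $\theta$ of this operad is determined by its restrictions to $G$
and $\D_n$, since
$\theta((c,\underline g);y_1,\dots,y_k)=\theta(c;g_1y_1,\dots,g_ky_k)$.
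Substitution in the composition law shows that this formula defines an
action exactly when
$g\theta(c;y_1,\dots,y_k)=\theta(gc;gy_1,\dots,gy_k)$. So, as observed in
\cite{SW}, the $\D_n\rtimes G$-algebras are the algebras in $G$-spaces over
the monad
\[\DD Y=\coprod_{k\ge0}\D_n(k)\times_{\Sigma_k}Y^k .\]
We call them simply \emph{algebras}. An algebra $X$ is \emph{grouplike} if
the monoid $\pi_0X$ is a group.

A point of $\DD Y$ is a finite family of disjoint discs labelled in $Y$.
The product $\mu:\DD\DD Y\to\DD Y$ replaces each disc by a rescaled copy of
the family that labels it. A \emph{right module} is a functor $F$ on spaces
with an associative and unital transformation $F\DD\to F$. For an algebra
$X$ it gives a simplicial space $F\DD^\bullet X$ with $q$-simplices
$F\DD^qX$. The faces use the action on $F$, the product $\mu$ and the
action on $X$. The degeneracies use the unit of $\DD$.

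Regard $S^n$ as $\R^n/\{|v|\ge1\}$ and put $\Sp Y=S^n\wedge Y_+$. Let $c$
be a finite family of disjoint discs $c_l$ anywhere in $\R^n$, with labels
$y_l\in Y$. Its \emph{value} at $v\in\R^n$ is the following point of
$\Sp Y$:
\[\pair cv=\begin{cases}[c_l^{-1}(v),y_l]&\text{if $v$ lies in }c_l,\\
*&\text{if $v$ lies in no disc.}\end{cases}\]
It is continuous in $(c,v)$, and $G$-equivariant when $Y$ is a $G$-space.
Define $\beta:\Sp\DD Y\to\Sp Y$ by $\beta[v,c]=\pair cv$. If $c$ is
labelled in $\DD Y$, then
\begin{equation}\label{assoc}
\pair{\mu c}{v}=\beta\pair cv ,
\end{equation}
because both sides locate $v$ first in a disc of $c$ and then in a disc of
its label. In particular $\beta$ makes $\Sp$ a right module.

\begin{ex}
Let $Z$ be a pointed $G$-space. The group $G$ acts on
$\On Z=\mathrm{Map}_*(S^n,Z)$ by conjugation. If $\ev:\Sp\On Z\to Z$ is the
evaluation, the usual action of the discs is
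$\theta(c)(v)=\ev\pair cv$. It is equivariant, so $\On Z$ is an algebra. It
is grouplike, as $\pi_0\On Z=\pi_nZ$.
\end{ex}

\begin{Def}
For an algebra $X$, put $QX=|\DD\DD^\bullet X|$ and
$BX=|\Sp\DD^\bullet X|$.
\end{Def}

Realisation commutes with finite products, so $QX$ is an algebra and $BX$
is a pointed $G$-space. Proposition \ref{compare} identifies $B$ with the
delooping functor used in \cite{SW}.

\begin{prop}\label{formal}
There are natural maps of algebras $\rho:QX\to X$ and
$\eta:QX\to\On BX$, and a natural pointed $G$-map
$\varepsilon:B\On Z\to Z$. The map $\rho$ is a homotopy equivalence of
spaces, and $\On\varepsilon\circ\eta=\rho$ for $X=\On Z$.
\end{prop}

\begin{proof}
The iterated actions $\DD^{q+1}X\to X$ define $\rho$. It is a homotopy
equivalence because the unit of $\DD$ provides an extra degeneracy. For
$c\in\DD(\DD^qX)$ and $z\in\Delta^q$ put
\[\eta[c,z](v)=[\pair cv,z].\]
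This respects the simplicial identifications by \eqref{assoc} and
naturality. It commutes with the action of the discs, again by
\eqref{assoc}, and it is equivariant because the value is. Define
$\varepsilon$ on $q$-simplices as the iterated action
$\Sp\DD^q\On Z\to\Sp\On Z$ followed by $\ev$. The formula
$\theta(c)(v)=\ev\pair cv$ shows both that $\varepsilon$ is well defined
and that $\On\varepsilon\circ\eta=\rho$.
\end{proof}

\section{Realisation of multisimplicial spaces}\label{real}

A multisimplicial space can be realised one variable at a time, or along
its diagonal. It is \emph{good} if its degeneracies are closed
cofibrations, and then its diagonal is good too. We use the following
standard facts.

\begin{itemize}
\item[(R1)] A levelwise weak equivalence of good simplicial spaces realises
to a weak equivalence. A good simplicial space with $m$-connected terms has
$m$-connected realisation. (See \cite[Appendix A]{Seg74} and
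\cite[Theorem 2.2, Lemma 2.4]{ERW}.)
\item[(R2)] Let $P\to A$ be a map of good simplicial spaces which forms a
homotopy cartesian square with every face map. Then $P_0\to A_0$ and
$|P|\to|A|$ form a homotopy cartesian square. (See
\cite[Proposition 1.6]{Seg74} and \cite[Theorem 2.12]{ERW}.)
\item[(R3)] Let $f:Z'\to Z$ be a map and choose an open cover of $Z$. If
$f^{-1}U\to U$ is a weak equivalence for every intersection $U$ of finitely
many, and at least one, members of the cover, then $f$ is a weak
equivalence. (See \cite[Corollary 4K.2]{Hatcher}.)
\end{itemize}

Call a multisimplicial space \emph{cellular} if it is the levelwise
realisation of a diagram of simplicial sets. It is then good, and its
partial realisations are cellular. For any multisimplicial space $A$, let
$\|A\|$ be the realisation of the cellular one obtained from the singular
complexes of its terms. The functor $\|\cdot\|$ preserves finite products
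and takes levelwise weak equivalences to weak equivalences. By (R1), the
natural map $\|A\|\to|A|$ is a weak equivalence when $A$ is good.

\begin{lem}\label{invariant}
The simplicial spaces $\DD\DD^\bullet X$ and $\Sp\DD^\bullet X$ are good.
The functor $B$ preserves weak equivalences, and $BX$ is $(n-1)$-connected.
\end{lem}

\begin{proof}
The unit $Y\to\DD Y$ is a closed cofibration, since
$\{1\}\subset\D_n(1)$ is one. The functor $\DD$ preserves closed
cofibrations, as a neighbourhood deformation can be applied to all labels
at once. It preserves weak equivalences, as its $k$-th summand is a bundle
over $\D_n(k)/\Sigma_k$ with fibre $Y^k$. The space $\Sp Y$ is the cofibre
of $\partial D^n\times Y\to D^n\times Y$, so $\Sp$ also preserves both
classes of maps. Replacing $Y$ by a CW complex shows that $\Sp Y$ is
$(n-1)$-connected. Now apply (R1).
\end{proof}

Write $\p=(p_1,\dots,p_n)$ and $\one=(1,\dots,1)$. A \emph{cell index} for
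$\p$ is a tuple $a=(a_1,\dots,a_n)$ of integers with $1\le a_i\le p_i$. For
an $n$-simplicial space $A$, the edges $\{a_i-1,a_i\}\subset[p_i]$
determine a map $A_\p\to A_\one$.

\begin{Def}
An $n$-simplicial space $A$ is \emph{special} if $A_\p$ is a point whenever
some $p_i$ is zero, and all the maps $A_\p\to(A_\one)^{p_1\cdots p_n}$ given
by the cell indices are weak equivalences.
\end{Def}

In this case
$A_\one\times A_\one\xleftarrow{\simeq}A_{2,1,\dots,1}\xrightarrow{d_1}A_\one$
makes $\pi_0A_\one$ a monoid. Put
$\Oc Z=\mathrm{Map}_*(I^n/\partial I^n,Z)$. The map
$A_\one\times I^n\to|A|$ has an adjoint $\sigma:A_\one\to\Oc|A|$.

\begin{lem}[Segal]\label{segal}
If $A$ is cellular and special and $\pi_0A_\one$ is a group, then $\sigma$
is a weak equivalence.
\end{lem}

\begin{proof}
Suppose first that $n=1$. Let $P_p=A_{p+1}$, with the faces and
degeneracies of positive index, so that $d_0:P\to A$ is simplicial. The
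edge $01$ and $d_0$ give a weak equivalence $P_p\to A_1\times A_p$, which
identifies the homotopy fibres of $P_p\to A_p$ with $A_1$. The faces
$d_2,\dots,d_{p+1}$ keep the edge $01$, and $d_1$ multiplies it by the edge
$12$. Multiplication by a point is a weak equivalence, because the product
on $A_1$ is homotopy associative and unital and $\pi_0A_1$ is a group. By
(R2), $A_1=P_0$ is the homotopy fibre of $|P|\to|A|$. The extra degeneracy
$s_0$ contracts $|P|$. It moves $y\in P_0$ along the edge $s_0y$, which
lies over the loop $\sigma(y)$. Hence $\sigma$ is a weak equivalence.

For $n>1$ put $A'_{p_2,\dots,p_n}=|A_{\bullet,p_2,\dots,p_n}|$. The maps
$A_\p\to(A_{p_1,1,\dots,1})^{p_2\cdots p_n}$ are weak equivalences, so $A'$
is special by (R1). The space $A'_\one$ is connected, since
$A_{0,1,\dots,1}$ is a point. The map $\sigma$ factors as
$A_\one\to\Omega A'_\one\to\Omega\,\Omega^{n-1}_\square|A'|$, and both
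factors are weak equivalences by induction.
\end{proof}

\section{Configurations in a grid}

In this section $Y$ is any space, and no group acts.

A \emph{$\p$-grid} $t$ consists of real numbers
$t^i_0\le\dots\le t^i_{p_i}$ for $i=1,\dots,n$, called \emph{walls}. Its
\emph{cell} of index $a$ is the open box $\prod_i(t^i_{a_i-1},t^i_{a_i})$.

\begin{Def}
Let $W_\p Y$ be the space of pairs $(t,c)$, where $t$ is a $\p$-grid and
$c$ is a finite family of disjoint discs labelled in $Y$, each contained in
a cell of $t$. All pairs with $c$ empty are identified to one isolated base
point. A degeneracy repeats a wall. A face omits a wall and discards the
discs which no longer lie in a cell.
\end{Def}

Thus $WY$ is an $n$-simplicial space. The formula $(t,c)\mapsto(t,\mu c)$
makes $W$ an $n$-simplicial right module, since the new discs lie in the
same cell as the disc they replace. Taking the walls $-2,2$ in every
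direction gives a map of right modules $j:\DD\to W_\one$.

\begin{Def}
The \emph{evaluation at the barycentre} $e:|WY|\to\Sp Y$ is given, for
weights $w=(w^1,\dots,w^n)\in\Delta^{p_1}\times\dots\times\Delta^{p_n}$, by
\[e[(t,c),w]=\pair cv,\qquad\text{where}\quad v_i=\sum_l w^i_l\,t^i_l .\]
\end{Def}

This is well defined. Repeating a wall and dividing its weight does not
move $v$. Neither does omitting a wall of weight zero, and the discs then
discarded lie strictly beyond the remaining walls, so they do not contain
$v$. By \eqref{assoc}, $e$ is a map of right modules. For
$w\in(\Delta^1)^n=I^n$ we have
\begin{equation}\label{ej}
e[j(c),w]=\pair c{\kappa(w)},\qquad \kappa(w)=4w-(2,\dots,2),
\end{equation}
and $\kappa$ induces a pointed homotopy equivalence
$I^n/\partial I^n\to S^n$.

To study $WY$ we forget the radii and the positions of the walls. Let $CY$
be the space of finite subsets of $\R^n$ labelled in $Y$, topologised as
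the disjoint union over their cardinalities. Let $V_\p$ consist of the
$\xi\in CY$ together with a cell index $a(x)$ for each $x\in\xi$, such that
\begin{equation}\label{order}
x_i\le x'_i\ \Longrightarrow\ a_i(x)\le a_i(x')
\qquad(x,x'\in\xi,\ 1\le i\le n).
\end{equation}
Sorting the points by their index makes $V_\p$ an open subspace of
$(CY)^{p_1\cdots p_n}$, and $V_\one=CY$. In direction $i$, the $l$-th
degeneracy raises the indices $a_i>l$ by one. The $l$-th face lowers them
by one and discards the points whose index is then out of range. Recording
the centre and the cell of each disc gives a map of $n$-simplicial spaces
$\pi:WY\to V$.

\begin{lem}\label{special}
The maps $\pi:W_\p Y\to V_\p$ and $j:\DD Y\to W_\one Y$ are homotopy
equivalences, and $WY$ is special.
\end{lem}

\begin{proof}
Over a nonempty configuration, the fibre of $\pi$ is the set of admissible
walls and radii. It is defined by linear inequalities, so it is convex, and
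it is nonempty by \eqref{order}. An admissible choice stays admissible when
the centres move slightly. A partition of unity on the unlabelled
configurations therefore gives a section of $\pi$, and $W_\p Y$ deforms
linearly onto it.

The same argument, with small radii and no walls, shows that $\pi j$ is a
homotopy equivalence onto the configurations in the open unit disc. Their
inclusion in $CY$ is a homotopy equivalence, hence so is $j$.

It remains to see that $V_\p\subset(CY)^{p_1\cdots p_n}$ is a homotopy
equivalence. Move each point $x$ of the entry of index $a$ to
$x+\lambda Ra$, where $0\le\lambda\le1$ and $R=1+2\max|x|$, the maximum
being taken over the points of all entries. This homotopy preserves $V_\p$
and ends in it.
\end{proof}

Let $V^k\subset V$ consist of the configurations with at most $k$ points.
The next lemma is the geometric step of the proof.

\begin{lem}\label{key}
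For $k\ge2$ the inclusion $\|V^{k-1}\|\to\|V^k\|$ is a weak equivalence.
\end{lem}

\begin{proof}
Define $E_\p$ like $V_\p$, but with exactly $k$ points and with indices in
the larger range $0\le a_i\le p_i+1$, so that faces discard nothing. Call a
point \emph{outer} if $a_i\in\{0,p_i+1\}$ for some $i$. Let $E'\subset E$
consist of the configurations which have an outer point. Discarding the
outer points gives a square of $n$-simplicial spaces
\[\begin{CD}E'@>>>E\\ @VVV @VVV\\ V^{k-1}@>>>V^k.\end{CD}\]
In each degree, both rows add the same open and closed subspace. The square
therefore remains a pushout after applying $\|\cdot\|$, with inclusions of
CW complexes as rows. So it suffices to show that $\|E'\|\to\|E\|$ is a
weak equivalence. Both $E'$ and $E$ are good, since their degeneracies are
inclusions of open and closed subspaces. We may thus work with the closed
inclusion $|E'|\subset|E|$.

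For a point $[(\xi,a),w]$ of $|E|$ and $x\in\xi$, put
\[u_i(x)=\sum_{l<a_i(x)}w^i_l .\]
This is the total weight of the walls below $x$ in direction $i$. If $\xi$
has $m_i$ distinct $i$-th coordinates, then each wall in direction $i$
occupies one of $m_i+1$ gaps. The part of $|E|$ over $\xi$ is therefore
$\Delta^{m_1}\times\dots\times\Delta^{m_n}$, and the $u_i$ are the usual
increasing coordinates on these simplices. So a point of $|E|$ is a
configuration $\xi$ of $k$ labelled points with functions
$u_i:\xi\to[0,1]$, where $u_i(x)$ is a weakly increasing function of $x_i$.
Taking a representative with positive weights, we see that it lies in
$|E'|$ exactly when some $u_i(x)$ equals $0$ or $1$.

For $\tau\in\R$, let $U_{i,\tau}$ be the open set of those $\xi$ which miss
the hyperplane $x_i=\tau$ and have points on both sides of it. As $k\ge2$,
these sets cover the configurations of $k$ points. By (R3), it is enough to
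show that $|E'|\subset|E|$ is a homotopy equivalence over each open subset
$U$ of some $U_{i,\tau}$. Put $\chi(x)=0$ if $x_i<\tau$ and $\chi(x)=1$ if
$x_i>\tau$. Over $U$, keep $\xi$ and the other $u_{i'}$ fixed and use the
homotopy
\begin{equation}\label{line}
u_i\longmapsto(1-\lambda)u_i+\lambda\chi,\qquad 0\le\lambda\le1.
\end{equation}
It ends in $|E'|$. It also preserves $|E'|$. Indeed, if $u_i$ takes the
value $0$, it does so at a point with least $i$-th coordinate, and there
$\chi=0$. If it takes the value $1$, it does so at a point with greatest
$i$-th coordinate, and there $\chi=1$.

Finally we check that \eqref{line} is continuous. On representatives it
replaces $a_i$ by $a_i+\chi$. It multiplies the weights $w^i$ by
$1-\lambda$ and inserts a new weight $\lambda$ in position
$\max\{a_i(x):\chi(x)=0\}$, positions being counted from $0$. Both $\chi$
and this position are locally constant on the part of $E_\p$ over $U$, so
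the formula is continuous.
\end{proof}

\begin{prop}\label{evaluation}
The composite $\|WY\|\to|WY|\xrightarrow{e}\Sp Y$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $T\subset WY$ consist of the base point and the pairs $(t,c)$ in which
$c$ is the unit disc alone, with any label, and every wall is $\pm2$. Then
$T$ is the external smash product of $n$ simplicial circles and $Y_+$. It
is good, $|T|=(I^n/\partial I^n)\wedge Y_+$, and by \eqref{ej} the map $e$
restricts on $|T|$ to the homotopy equivalence $\kappa\wedge\mathrm{id}$.

So it suffices to show that $\|T\|\to\|WY\|$ is a weak equivalence or, by
lemma \ref{special}, that $\|T\|\to\|V\|$ is one. The map $T\to V^1$ is
levelwise a homotopy equivalence, as one sees by moving the single point to
the origin. The CW complex $\|V\|$ is the union of the subcomplexes
$\|V^k\|$, so $\|V^1\|\to\|V\|$ is a weak equivalence by lemma \ref{key}.
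\end{proof}

\section{Equivariant recognition principle}

We first settle the unit.

\begin{prop}\label{unit}
If $X$ is a grouplike algebra, then $\eta:QX\to\On BX$ is a weak
equivalence.
\end{prop}

\begin{proof}
Put $A_\p=\|W_\p\DD^\bullet X\|$. This $n$-simplicial space is cellular. It
is special, because each $W\DD^qX$ is special and $\|\cdot\|$ preserves
products and weak equivalences. The module maps $j$ and $e$ give a diagram
\[\begin{CD}
\|\DD\DD^\bullet X\| @>{j}>> A_\one @>{\sigma}>> \Oc|A|\\
@V{\simeq}VV @. @VV{\Oc e}V\\
QX @>{\eta}>> \On BX @>{\kappa^*}>{\simeq}> \Oc BX,
\end{CD}\]
which commutes by \eqref{ej}. The left vertical map is a weak equivalence
by lemma \ref{invariant}, and $j$ is one by lemma \ref{special}. The map
$e:|A|\to BX$ is the realisation, in the variable $q$, of
$\|W\DD^qX\|\to\Sp\DD^qX$. It is a weak equivalence by
proposition \ref{evaluation} and (R1).

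The maps $j$ and $\rho$ identify $\pi_0A_\one$ with $\pi_0X$, and a single
disc labelled $y$ represents the class of $y$. To compare the products,
take $b\in\D_n(2)$ with its first disc in $\{x_1<0\}$ and its second in
$\{x_1>0\}$, and label them by $y,y'\in X$. With walls $-2,0,2$ in the
first direction and $-2,2$ in the others, this is a point of
$W_{2,1,\dots,1}X$. Its faces $d_2$, $d_0$ and $d_1$ represent $y$, $y'$
and $\theta(b;y,y')$. So $\pi_0A_\one$ is a group, and $\sigma$ is a weak
equivalence by lemma \ref{segal}. Hence $\eta$ is one too.
\end{proof}

Following \cite{SW}, write $G\Top^*_m$ for the category of $m$-connected
pointed $G$-spaces. Write $\D_n\rtimes G\Top_{gl}$ and
$\D_n\rtimes G\Top_0$ for the categories of grouplike and of connected
algebras, and $Ho$ for localisation at the weak equivalences.

\begin{thm}[Salvatore--Wahl]\label{main}
For every continuous homomorphism $\phi:G\to O(n)$, the functors $\On$ and
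$B$ induce inverse equivalences
\[Ho(G\Top^*_{n-1})\simeq Ho(\D_n\rtimes G\Top_{gl}),\]
and, by restriction,
\[Ho(G\Top^*_{n})\simeq Ho(\D_n\rtimes G\Top_{0}).\]
\end{thm}

\begin{proof}
The functor $\On$ preserves weak equivalences and has grouplike values.
The functor $B$ preserves weak equivalences and has $(n-1)$-connected
values, by lemma \ref{invariant}. For a grouplike algebra $X$,
propositions \ref{formal} and \ref{unit} give natural weak equivalences of
algebras
\[X\xleftarrow{\ \rho\ }QX\xrightarrow{\ \eta\ }\On BX .\]
Let $Z$ be an $(n-1)$-connected pointed $G$-space. From
$\On\varepsilon\circ\eta=\rho$ it follows that the natural $G$-map
$\varepsilon:B\On Z\to Z$ is an isomorphism on $\pi_i$ for $i\ge n$. Its
source and target are $(n-1)$-connected, so it is a weak equivalence. This
proves the first statement.

Since $\pi_0\On Z=\pi_nZ$ and $\pi_nBX\cong\pi_0X$, the functors and the
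natural weak equivalences restrict to $n$-connected spaces and connected
algebras. This proves the second.
\end{proof}

In \cite{SW} the inverse of $\On$ is written as May's functor
$B_nX=|\Sigma^nD_n^\bullet X|$. Here $D_n$ is the monad on pointed spaces
obtained from $\DD$ by erasing the discs labelled by the base point, and
$G$ acts diagonally. May's theory takes base points to be nondegenerate, so
a general algebra must first be replaced by a well-pointed one, such as
$QX$. The last proposition shows that $B_n$ then induces the same functor
as $B$, so that theorem \ref{main} holds for it as well.

\begin{prop}\label{compare}
There are natural pointed $G$-maps $BX\leftarrow B_nQX\to B_nX$. The first
is a weak equivalence for every algebra $X$, and the second is one if $X$
is well-pointed.
\end{prop}

\begin{proof}
We use two point-set properties from \cite[\S12 and Appendix]{May}. The
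functors $\Sigma^n$ and $D_n$ commute with realisation, and
$\Sigma^nD_n^\bullet X$ is good when $X$ is well-pointed.

By the first, $B_nQX$ is the realisation of
$(p,q)\mapsto\Sigma^nD_n^p\DD^{q+1}X$. Since $D_n(Y_+)=\DD Y$ has an
isolated base point, the proof of lemma \ref{invariant} shows that this
bisimplicial space is good. For fixed $q$, the algebra
$\DD^{q+1}X=D_n((\DD^qX)_+)$ is free. The action of $D_n$ on $\Sigma^n$
therefore gives an augmentation to $\Sp\DD^qX$ with an extra degeneracy.
These augmentations are equivariant and simplicial in $q$. By (R1) they
realise to a weak equivalence $B_nQX\to BX$.

The second map is $B_n\rho$. The space $QX$ is well-pointed, because it
realises a good simplicial space whose vertices have an isolated base
point. If $X$ is well-pointed too, then $\rho$ is a pointed homotopy
equivalence. So is each $\Sigma^nD_n^p\rho$, and (R1) applies.
\end{proof}

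\begin{thebibliography}{99}

\bibitem{BFSV} C. Balteanu, Z. Fiedorowicz, R. Schw\"anzl and R. Vogt,
Iterated monoidal categories, {\em Adv. Math.} 176 (2003), 277--349.

\bibitem{BM} M. Basterra and M. A. Mandell, Homology of $E_n$ ring spectra
and iterated $THH$, {\em Algebr. Geom. Topol.} 11 (2011), 939--981.

\bibitem{BV} J. M. Boardman and R. M. Vogt, {\em Homotopy invariant
algebraic structures on topological spaces}, LNM 347, 1973.

\bibitem{CLM} F. R. Cohen, T. J. Lada and J. P. May, {\em The homology of
iterated loop spaces}, LNM 533, 1976.

\bibitem{Dunn88} G. Dunn, Tensor product of operads and iterated loop
spaces, {\em J. Pure Appl. Algebra} 50 (1988), 237--258.

\bibitem{Dunn96} G. Dunn, Uniqueness of $n$-fold delooping machines,
{\em J. Pure Appl. Algebra} 113 (1996), 159--193.

\bibitem{ERW} J. Ebert and O. Randal-Williams, Semisimplicial spaces,
{\em Algebr. Geom. Topol.} 19 (2019), 2099--2150; arXiv:1705.03774.

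\bibitem{Fied} Z. Fiedorowicz, Classifying spaces of topological monoids
and categories, {\em Amer. J. Math.} 106 (1984), 301--350.

\bibitem{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, Cellular
$E_k$-algebras, arXiv:1805.07184.

\bibitem{Hatcher} A. Hatcher, {\em Algebraic topology}, Cambridge
University Press, 2002.

\bibitem{Juran} B. Juran, A genuine equivariant recognition principle for
finite groups, arXiv:2508.04421.

\bibitem{KKM} I. Klang, A. Kupers and J. Miller, The May--Milgram
filtration and $E_k$-cells, arXiv:1809.00359.

\bibitem{KMZ} H. J. Kong, J. P. May and F. Zou, Group completions and the
homotopical monadicity theorem, arXiv:2402.03649.

\bibitem{Lawson} T. Lawson, $E_n$ ring spectra and Dyer--Lashof operations,
arXiv:2002.03889.

\bibitem{Lurie} J. Lurie, {\em Higher algebra}, 2017.

\bibitem{May} J. P. May, {\em The geometry of iterated loop spaces},
LNM 271, 1972.

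\bibitem{May75} J. P. May, {\em Classifying spaces and fibrations},
Mem. Amer. Math. Soc. 155, 1975.

\bibitem{Petric} Z. Petri\'c, Segal's multisimplicial spaces,
arXiv:1407.3914.

\bibitem{SW} P. Salvatore and N. Wahl, Framed disc operads and the
equivariant recognition principle, arXiv preprint, June 2001.

\bibitem{Seg73} G. Segal, Configuration-spaces and iterated loop-spaces,
{\em Invent. Math.} 21 (1973), 213--221.

\bibitem{Seg74} G. Segal, Categories and cohomology theories,
{\em Topology} 13 (1974), 293--312.

\bibitem{Thomason} R. W. Thomason, Uniqueness of delooping machines,
{\em Duke Math. J.} 46 (1979), 217--252.

\end{thebibliography}
\end{document}
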